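\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lag}{lag}
\newcommand{\tcov}{T_{\mathrm{cov}}}

\title{Cover times for branching random walks on arbitrary trees\\ and the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a locally supercritical branching random walk on any tree of bounded degree, with offspring laws of bounded variance that may vary from site to site. The lag of a vertex is its hitting time minus its distance from the root. We determine the largest lag in a ball, almost surely and to first order. It is given by the linear recursion for the mean number of particles, cut off at the square of a Gaussian free field. We apply this to a question of Roberts about Galton--Watson trees. There is an explicit offspring mean $m_c$ below which the largest lag in the ball of radius $r$ is linear in $r$, and above which it is bounded. At $m_c$ it is asymptotic to $\frac{2}{\log(3/2)}\log\log r$, asymptotic to $\frac{2}{\log 2}\log\log r$, or bounded, according to whether percolation of the vertices of maximal degree is supercritical, critical or subcritical.
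\end{abstract}

\section{Introduction and main results}

A \emph{branching random walk} (BRW) on a graph needs at least $r$ steps to visit every vertex within distance $r$ of its starting point. Roberts \cite{Rob} showed that on the $d$-regular tree, $d\ge3$, with offspring mean $d$, it needs $r+(\frac2{\log(3/2)}+o(1))\log\log r$ steps. On $\Z$, with mean $2$, the constant is $2/\log2$ instead, in line with a theorem of Bramson \cite{Bra}. Roberts asked what happens for other offspring means and on other trees, Galton--Watson trees in particular.

For simple random walk, Ding, Lee and Peres \cite{DLP} showed that the cover time of every graph is governed by its Gaussian free field. In this article we prove a theorem of that kind for BRW on trees. It needs no symmetry or stationarity, and it gives the sharp constant in the \emph{excess} of the cover time over $r$, on whatever scale that excess lives.

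Let $T$ be an infinite, locally finite tree with root $0$. We write $|x|$ for the distance from $0$ to $x$, $[0,x]$ for the path between them, $u\le x$ if $u\in[0,x]$, and $x^-$ for the parent of $x$. Let $B(r)=\{x:|x|\le r\}$. The process begins with a single particle at $0$. In each unit of time, independently:
\begin{enumerate}[(a)]
\item every particle at a site $x$ is replaced by $L_x$ children, where the law of $L_x$ may depend on $x$ and has mean $m_x$;
\item every child steps to a uniformly chosen neighbour of $x$.
\end{enumerate}
The mean matrix is $G(x,y)=m_x/\deg x$ for neighbours $x,y$. We assume throughout that there is a constant $\Delta$ with
\begin{equation}\label{A}
m_x\ge1/\Delta,\qquad \E[L_x^2]\le\Delta,\qquad |B(n)|\le\Delta^n\qquad(x\in T,\ n\ge1),
\end{equation}
and that the process is locally supercritical:
\begin{equation}\label{B}
\sigma:=\lim_{l\to\infty}G^{2l}(0,0)^{1/l}>1.
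\end{equation}
Then the event $\Sv$ that $0$ is visited infinitely often has positive probability. On the $d$-regular tree with $m_x=m$, condition \eqref{B} says that $m>d/(2\sqrt{d-1})$.

Let $H(x)$ be the first time that $x$ is occupied, and for finite $A\subset T$ put
\[\tcov(r)=\max_{x\in B(r)}H(x),\qquad \lag(A)=\max_{x\in A}\,(H(x)-|x|).\]
Since $H(x)-|x|$ is nondecreasing along paths from $0$, we have $\tcov(r)=r+\lag(B(r))$ when $T$ has no leaves.

Let $M(x)=\prod_{u<x}m_u/\deg u$, the mean number of particles at $x$ at time $|x|$. The \emph{Gaussian free field} with conductances $M$ is
\[\eta_x=\sum_{0<u\le x}\frac{\gamma_u}{\sqrt{M(u)}},\qquad \gamma_u\text{ independent standard Gaussians}.\]
For $x\neq0$, start a particle at $x^-$ and let $p_l(x)$ be the mean number of its descendants that are at $x^-$ after $2l$ steps without having visited $x$; thus $p_0(x)=1$. Set $K(0)=0$ and $w_j(0)=\sigma^j$ for $j\ge0$, and define recursively
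\begin{equation}\label{rec}
K(x)=\min\{j\ge K(x^-):w_j(x^-)\ge\eta_x^2\},\qquad
w_j(x)=\sum_{i=K(x)}^{j}p_{j-i}(x)\,w_i(x^-),
\end{equation}
where empty sums are zero. One should read $M(x)w_j(x)$ as the mean size of the \emph{cohort} that reaches $x$ with lag $2j$. The recursion propagates these means, but deletes a cohort as soon as $w_j$ is overtaken by $\eta^2$. Write $K(A)=\max_{x\in A}K(x)$.

\begin{thm}\label{main}
Suppose that $T$ has bounded degree, and let $A_1\subset A_2\subset\cdots$ be finite subtrees containing $0$. There are deterministic numbers $D(A_r)$, given by \eqref{Ddef} below, for which the following holds almost surely on $\Sv$. Either $\lag(A_r)$, $K(A_r)$ and $D(A_r)$ are all bounded, or they all tend to infinity and
\[\lim_{r\to\infty}\frac{\lag(A_r)}{K(A_r)}=\lim_{r\to\infty}\frac{\lag(A_r)}{D(A_r)}=2.\]
Without the degree bound it remains true that $\lag(A_r)\le(2+o(1))K(A_r)+O(1)$.
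\end{thm}

The joint law of $\eta$ and the BRW is immaterial. The theorem gives a necessary and sufficient condition for bounded lag, and shows that to first order the lag depends on the offspring laws only through their means. It also shows that Roberts's constant has nothing to do with regularity. (See \cite{LPbook} for the branching number.)

\begin{cor}\label{brcor}
Let $T$ be any tree of bounded degree with branching number larger than $1$, and let $m_x=\deg x$ for every $x$. Almost surely on $\Sv$,
\[\tcov(r)=r+\Big(\frac{2}{\log(3/2)}+o(1)\Big)\log\log r.\]
\end{cor}

Now let $T$ be a Galton--Watson tree conditioned to be infinite. Suppose that its offspring variable $\xi$ satisfies $\E\xi>1$ and $\E[\xi^{1+\beta}]<\infty$ for some $\beta>0$. Put
\[m_c=\inf_{\beta>0}\E[\xi(\xi+1)^\beta]^{1/\beta},\qquad d=1+\operatorname{ess\,sup}\xi,\qquad q=(d-1)\P(\xi=d-1),\]
with $q=0$ if $d=\infty$.

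\begin{thm}\label{gw}
Let the BRW have the same offspring law at every site, with mean $m$ and finite variance. For almost every $T$, condition \eqref{B} holds if $m\ge m_c$, and almost surely on $\Sv$:
\begin{enumerate}[(i)]
\item if $m<m_c$ and \eqref{B} holds, then $1<\liminf\tcov(r)/r\le\limsup\tcov(r)/r<\infty$;
\item if $m>m_c$, or if $m=m_c$ and $q<1$, then $\tcov(r)=r+O(1)$;
\item if $m=m_c$ and $q=1$, then $\tcov(r)=r+(\frac2{\log2}+o(1))\log\log r$;
\item if $m=m_c$ and $q>1$, then $\tcov(r)=r+(\frac2{\log(3/2)}+o(1))\log\log r$.
\end{enumerate}
\end{thm}

For instance, let $\xi=2$ with probability $p$ and $\xi=1$ otherwise. At $m=m_c$ we see Roberts's constant for $p>1/2$, Bramson's for $p=1/2$, and no iterated logarithm at all for $p<1/2$.

Section \ref{bg} discusses earlier work and explains why the theorems should be true. In Section \ref{cohorts} we study \eqref{rec}, define $D$ and compare it with $K$. The lower and upper bounds on the lag are proved in Sections \ref{lb} and \ref{ub}, and the applications in Section \ref{apps}.

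\section{Background, heuristic and open questions}\label{bg}

We use $c,C$ for positive constants that may change from line to line. Until Section \ref{apps} they depend only on $\Delta$ and $\sigma$ unless we say otherwise. When $T$ has bounded degree we enlarge $\Delta$ so that it bounds the degrees. The last common ancestor of $x$ and $y$ is $x\wedge y$.

\subsection{Background}

Bramson \cite{Bra} discovered that when the fastest particles of a BRW form a critical branching process, the front is delayed by an iterated logarithm. On the regular tree, Benjamini and Kozma obtained a logarithmic bound on the lag (see the account in \cite{Zha}), and Roberts \cite{Rob} found its asymptotics. We borrow from these works the idea of sorting particles by their number of backward steps, and from \cite{Rob} the device of freezing them. More recently Zhang \cite{Zha} has obtained sharp cover times for BRW on Hamming graphs. All of these results concern highly symmetric spaces.

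For a single random walk, the connection between covering a tree and survival of branching processes goes back to Aldous \cite{Ald}. The theorem of \cite{DLP} holds up to constants, and Ding \cite{Din} obtained the sharp constant for trees and for bounded-degree graphs with small hitting times. Those proofs rest on isomorphism theorems for local times. We have no such identity here. Instead we compare the BRW and the free field separately with one deterministic quantity, modelled on the majorizing measures of Fernique and Talagrand \cite{Tal}. The passage between a minimax and a maximin over measures is familiar in that theory \cite{BDOS}.

Our lower bounds plant a perturbation along a random path and show that it cannot be detected. This second moment technique appears in \cite{ACHZ}, and Zadik \cite{Zad} has recently derived Talagrand's lower bound from a planted model. Replacing a particle system by its mean with a cutoff is an idea of Brunet and Derrida \cite{BD}; their cutoff is constant, whereas ours is a random field. Finally, the boundedness of $\eta$ in Theorem \ref{gw}(ii) is close to results of A\"id\'ekon, Hu and Shi \cite{AHS} on discounted tree sums. We give a direct proof that covers our moment assumption.

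We will use the following known results.

\begin{lem}[Knaster, Kuratowski and Mazurkiewicz \cite{KKM}]\label{kkm}
Let $A$ be finite and let $\mathcal C_x$, $x\in A$, be closed sets of probability measures on $A$. If every $\pi$ lies in $\mathcal C_x$ for some $x$ in its support, then $\bigcap_x\mathcal C_x\ne\emptyset$.
\end{lem}

\begin{lem}[Lyons and Pemantle \cite{LP}]\label{lplem}
Give the edges of a tree of branching number larger than $1$ independent standard Gaussian weights. Almost surely there is a ray whose partial sums $S_n$ satisfy $\liminf S_n/n>0$.
\end{lem}

\begin{lem}[Hammersley, Kingman and Biggins; see {\cite[Chapter 1]{Shi}}]\label{hkb}
For the tree in Theorem \ref{gw}, $\max_{|x|=n}\big(\prod_{u<x}\deg u\big)^{1/n}\to m_c$ almost surely.
\end{lem}

We also need two facts from \cite{LPbook}. A supercritical Galton--Watson tree, when infinite, almost surely has branching number equal to its mean. A critical one with finite positive variance reaches generation $n$ with probability $O(1/n)$ (Kolmogorov's estimate).

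\subsection{Heuristic}

Follow one cohort along a ray, ignoring particles that join it, and let $W(x)$ be its size divided by $M(x)$. Then $W$ is a martingale whose step at $x$ has variance of order $W/M(x)$. Hence $\sqrt W$ fluctuates like a bounded multiple of $\eta$, and a cohort with $W\approx w$ should die out somewhere if and only if $\eta^2$ reaches order $w$. Meanwhile its particles make detours and feed later cohorts, at rates given by the $p_l$. This suggests \eqref{rec}. The unknown multiple is harmless, because cohort sizes grow at least geometrically in $j$.

To see the constants, suppose that $\eta^2$ grows like $n^\alpha$ at depth $n$ along the worst rays. A cohort of size $w$ travels a distance $w^{1/\alpha}$, and leaves behind a new cohort of size $w^{1+1/\alpha}$. About $\log\log r/\log(1+1/\alpha)$ cohorts are therefore used up by depth $r$. On $\Z$ the field is a random walk, so $\alpha=1$. On a regular tree it grows linearly along exceptional rays, so $\alpha=2$.

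\subsection{Open questions}

Our results are of first order in the lag, and it would be good to know the size of $\lag(A_r)-2K(A_r)$. We do not know whether the lower bound in Theorem \ref{main} holds without the degree bound. In Theorem \ref{gw}(i) we identify only the order of the lag, and have not extracted an explicit speed from \eqref{rec}. Lastly, one would like a version of Theorem \ref{main} for graphs with cycles; hyperbolic graphs seem the natural next case.

\section{Deleting cohorts}\label{cohorts}

\subsection{The recursion}

By irreducibility the limit in \eqref{B} is the same at every vertex. Supermultiplicativity then gives
\begin{equation}\label{loops}
G^{2l}(v,v)\le\sigma^l\qquad\text{and hence}\qquad p_l(x)\le\sigma^l.
\end{equation}

For $f:T\setminus\{0\}\to[0,\infty)$, let $w^f$ and $K^f$ solve \eqref{rec} with $f(x)$ in place of $\eta_x^2$. We drop the superscript when $f$ is clear, and put $b(x)=w_{K(x)}(x)$. Given $x$ and $j<K(x)$, let $u_j$ be the first vertex of $[0,x]$ with $K(u_j)>j$. This is where cohort $j$ is deleted.

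\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item We have $w_{j+1}(x)\ge\sigma w_j(x)$. If $j\ge K(x)$, then $w_j$ is nondecreasing along $[0,x]$, so $w_j(x)\ge\sigma^j$.
\item The function $b$ is nondecreasing along paths from $0$ and changes only where $K$ does. Also $b\ge\max(1,f)$ and $K^b=K^f$.
\item For $j<K(x)$ we have $\sigma^j\le w_j(u_j^-)<f(u_j)$ and $w_j(u_j^-)\le\sigma^j\prod_{i<j}|u_i|$.
\item If $T$ has bounded degree, then $w_{j+1}(x)\ge\frac{c(|x|-1)}{j+1}\,w_j(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows by induction on $|x|$, using $p_0=1$; in particular $K$ is finite. Part (ii) follows from (i) and the identity $b(x)=w_{K(x)}(x^-)$. The first claim in (iii) holds because $K(u_j^-)\le j<K(u_j)$.

For the rest, write $[0,x]=(x_0,\dots,x_n)$ and unfold the recursion:
\[w_j(x)=\sum\sigma^{j_0}\prod_{t=1}^np_{j_t-j_{t-1}}(x_t),\]
where the sum is over $0\le j_0\le\dots\le j_n=j$ with $j_{t-1}\ge K(x_t)$ for each $t$. By \eqref{loops} each term is at most $\sigma^j$. A sequence is determined by the times $\min\{t:j_t>i\}$, $i<j$. In the sum for $w_j(u_j^-)$, the $i$th of these times is less than $|u_i|$. This proves (iii).

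For (iv), appending a step to $x_{t-2}$ and back shows that $p_{l+1}(x_t)\ge c\,p_l(x_t)$ for $t\ge2$. Choose $t\in\{2,\dots,n\}$ and add $1$ to each of $j_t,\dots,j_n$. This turns a term of $w_j(x)$ into a term of $w_{j+1}(x)$ that is at least $c$ times as large. Each new sequence arises from at most $j+1$ choices.
\end{proof}

\begin{lem}\label{compare}
Let $v\le x$, $a\ge1$ and $s\in\Z_+$. Suppose that $g\le af$ on $(v,x]$ and that $w^g_{j+s}(v)\ge aw^f_j(v)$ for all $j\le K^f(x)$. Then $K^g(x)\le K^f(x)+s$. In particular, if $g\le af$ on $(0,x]$, then $K^g(x)\le K^f(x)+\lceil\log_\sigma a\rceil$.
\end{lem}

\begin{proof}
Suppose that the inequalities assumed at $v$ hold at $u^-$, where $u\in(v,x]$, and let $i=K^f(u)$. Then $w^g_{i+s}(u^-)$ is positive and at least $af(u)\ge g(u)$. So $K^g(u)\le i+s$, and \eqref{rec} gives the same inequalities at $u$. By induction they hold at $x$, which proves the first claim. For the second take $v=0$.
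\end{proof}

\subsection{Majorizing measures}

Let $A$ be a finite subtree containing $0$, and $\pi$ a probability measure on $A$. Write $\pi[u]=\pi\{x:x\ge u\}$, and for $u,x\in A$ define
\[h(u)=\min\Big\{|u|,\ 1+\log\frac1{\pi[u]}\Big\},\]
\[\Gamma_\pi(x)=\max\Big\{\sum_{0<u\le x}a_u\ :\ a_u\ge0,\ \sum_{0<u\le y}M(u)a_u^2\le h(y)\text{ for all }y\le x\Big\}.\]
Thus $\Gamma=\Gamma_\pi$ is the largest shift of $\eta$ whose energy never exceeds the entropy $h$ accumulated so far. Both $h$ and $\Gamma$ are nondecreasing along paths from $0$, and $h\ge1$ off the root. Both are continuous in $\pi$: for $\Gamma$, note that multiplying $h$ by $t$ multiplies $\Gamma$ by $\sqrt t$. By Cauchy--Schwarz,
\begin{equation}\label{crude}
\Gamma(x)^2\le|x|^2\max_{0<u\le x}1/M(u).
\end{equation}

For $l\ge0$, let \emph{block} $l$ be $\{u:2^{l-1}<h(u)\le2^l\}$, and let $R_l(x)$ be the sum of $1/M(u)$ over the $u\le x$ in block $l$. The choice $a_u=\sqrt{2^l/R_l(x)}/(2M(u))$ on block $l$ spends energy $2^{l-2}$ there, so it is admissible. Therefore
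\begin{equation}\label{blocks}
\sum_l\sqrt{2^lR_l(x)}\le2\Gamma(x).
\end{equation}

The deterministic quantity in Theorem \ref{main} is
\begin{equation}\label{Ddef}
D(A)=\min_\pi\max_{x\in A}K^{\Gamma_\pi^2}(x).
\end{equation}
It is nondecreasing in $A$, because moving the mass of $\pi$ to the nearest points of a smaller subtree does not change $h$ on that subtree.

\begin{lem}\label{dual}
There is a $\pi$ such that $K^{\Gamma_\pi^2}(x)\ge D(A)$ for every $x$ in the support of $\pi$.
\end{lem}

\begin{proof}
Lowering $f$ slightly does not change the solution of \eqref{rec} along $[0,x]$, since each deletion is caused by a strict inequality. By Lemma \ref{compare}, $K^f(x)$ is therefore lower semicontinuous in $f$. So the sets $\mathcal C_x=\{\pi:K^{\Gamma_\pi^2}(x)<D(A)\}$ are closed. Their intersection is empty by \eqref{Ddef}, so the hypothesis of Lemma \ref{kkm} must fail for some $\pi$.
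\end{proof}

\subsection{Chaining and planting}

The next lemma drives both of our upper bounds.

\begin{lem}\label{chain}
Let $\pi$ attain \eqref{Ddef}, let $k=D(A)$, and let $b$ correspond to $f=\Gamma_\pi^2$. Suppose that along each path from $0$ in $A$, the variables $\zeta_u$ are martingale differences for some filtration, and satisfy
\[\E[e^{\theta\zeta_u}\mid\text{past}]\le e^{\theta^2/(2M(u))}\qquad\text{for all }\theta\ge0.\]
Then for $\lambda\ge\lambda_0(\Delta)$, with probability at least $1-(k+1)e^{-c\lambda}$,
\[\sum_{v<y\le u}\zeta_y\le\sqrt{\lambda b(u)}\qquad\text{for all }v<u\text{ in }A.\]
\end{lem}

\begin{proof}
First consider a segment of a path on which $\sum1/M\le R$. Let $U_u=(U_{u^-}+\zeta_u)_+$, started from $0$ at the beginning of the segment, so that $\max U$ is the largest sum of $\zeta$ over a subsegment. The function $\psi(t)=e^{\theta t}-\theta t$ satisfies $\psi(t_+)\le\psi(t)$ and $e^{\theta t}\le2\psi(t)$. Hence
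\[\E[\psi(U_u)\mid\text{past}]\le\psi(U_{u^-})\big(1+2(e^{\theta^2/(2M(u))}-1)\big)\le\psi(U_{u^-})e^{\theta^2/M(u)}.\]
The maximal inequality for supermartingales, with $\theta=s/(2R)$, gives
\begin{equation}\label{drawup}
\P(\max U\ge s)\le2e^{-s^2/(4R)}.
\end{equation}

The subtree $\{u\in A:h(u)\le2^l\}$ has at most $\Delta^{2^l}+e^{2^l}$ leaves, since each leaf $z$ has $|z|\le2^l$ or $\pi[z]\ge e^{-2^l}$. Choose such a leaf $z$, one of the at most $k+1$ values $\beta$ that $b$ takes on $[0,z]$, and an integer $1\le i\le4^{l+1}$. Apply \eqref{drawup} to the segment of those $u\le z$ in block $l$ with $2^lR_l(u)\le i4^{-l}\beta$, taking $s=\frac14\sqrt{\lambda i4^{-l}\beta}$. The bound is $2e^{-\lambda2^l/64}$. Summed over all $l,z,\beta,i$, these bounds total at most $(k+1)e^{-c\lambda}$ for large $\lambda$.

Suppose that none of these exceptional events occurs. Fix $v<u$ and a block $l$ that meets $(v,u]$, and let $u'$ be its last vertex on $[0,u]$. Take $z\ge u'$ and $\beta=b(u')$. By \eqref{blocks} and Lemma \ref{basic}(ii) we have $2^lR_l(u')\le4\beta$, so $i=\lceil8^lR_l(u')/\beta\rceil$ is allowed. Block $l$ therefore contributes at most
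\[\tfrac14\sqrt\lambda\Big(\sqrt{2^lR_l(u)}+2^{-l}\sqrt{b(u)}\Big)\]
to the sum. Now add over $l$ and use \eqref{blocks} again.
\end{proof}

Both of our lower bounds rest on the following.

\begin{lem}\label{plant}
For each $x$ in the support of $\pi$, let $\Q_x$ be a probability measure with density $\Lambda_x$ with respect to $\P$. Suppose that $\E[\Lambda_x\Lambda_y]\le e^{\delta h(x\wedge y)}$ for all $x,y$, where $\delta\le1/2$. Then $\P(E)\ge\min_x\Q_x(E)-C\sqrt\delta$ for every event $E$.
\end{lem}

\begin{proof}
For fixed $x$ we have $\pi\{y:\pi[x\wedge y]\le t\}\le t$, as all such $y$ descend from the first $u\le x$ with $\pi[u]\le t$. So $\Lambda=\sum_x\pi(x)\Lambda_x$ has mean $1$ and
\[\E[\Lambda^2]\le e^\delta\int_0^1t^{-\delta}\,dt\le1+C\delta.\]
Thus $\E|\Lambda-1|\le C\sqrt\delta$.
\end{proof}

\subsection{Comparison with the free field}

\begin{prop}\label{gauss}
If $D(A_r)$ is bounded, then $K^{\eta^2}(A_r)$ is almost surely bounded. Otherwise $K^{\eta^2}(A_r)=D(A_r)+O(\log D(A_r))$ almost surely.
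\end{prop}

\begin{proof}
Fix $A$ and write $D=D(A)$. Apply Lemma \ref{chain} to the increments of $\eta$ and of $-\eta$. With probability at least $1-2(D+1)e^{-c\lambda}$ we get $\eta^2\le\lambda b$ on $A$. Then, by Lemmas \ref{basic}(ii) and \ref{compare},
\begin{equation}\label{gup}
K^{\eta^2}(A)\le D+\lceil\log_\sigma\lambda\rceil.
\end{equation}

For the other direction let $D$ be large, take $\pi$ from Lemma \ref{dual}, and put $f=D^{-12}\Gamma^2$ and $k=D-\lceil12\log_\sigma D\rceil$. Fix $x$ in the support of $\pi$. By Lemma \ref{compare}, $K^f(x)\ge k$, so $u_0,\dots,u_{k-1}$ are defined. Replacing $f$ by zero away from these vertices does not change the recursion up to $u_{k-1}$. Hence $K^{\eta^2}(x)\ge k$ whenever $\eta_{u_j}^2\ge f(u_j)$ for all $j<k$.

Let $a^{(j)}$ attain $\Gamma(u_j)$, extended by zero off $(0,u_j]$. Under $\Q_x$, shift each increment $\eta_u-\eta_{u^-}$ by $\varphi^x_u=D^{-3}\sum_{j<k}a^{(j)}_u$. By the triangle and Cauchy--Schwarz inequalities,
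\[\E[\Lambda_x\Lambda_y]=\exp\Big(\sum_{0<u\le x\wedge y}M(u)\varphi_u^x\varphi_u^y\Big)\le e^{D^{-4}h(x\wedge y)}.\]
Under $\Q_x$ the mean $t$ of $\eta_{u_j}$ is at least $D^{-3}\Gamma(u_j)$, so $\sqrt{f(u_j)}\le D^{-3}t$. Any Gaussian density is at most $C/t$ at distance $t/2$ or more from its mean. Thus $\Q_x(\eta_{u_j}^2<f(u_j))\le CD^{-3}$, and Lemma \ref{plant} gives
\begin{equation}\label{glow}
\P(K^{\eta^2}(A)\ge k)\ge1-CD^{-2}.
\end{equation}

If $D(A_r)$ is bounded, let $r\to\infty$ and then $\lambda\to\infty$ in \eqref{gup}. Otherwise, for each value $D$ of the sequence, apply \eqref{glow} to the first $A_r$ with that value, and \eqref{gup} with $\lambda=D$ to the last. The Borel--Cantelli lemma and monotonicity in $r$ complete the proof.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{main}}\label{lb}

Here $T$ has bounded degree. Fix $\eps\in(0,1/2)$, on which constants may now depend. We will show that if $D=D(A)$ is large, then
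\begin{equation}\label{lowgoal}
\P\big(\lag(A)\ge2k\big)\ge1-CD^{-2},\qquad\text{where }k=\lceil(1-\eps)D\rceil.
\end{equation}
As at the end of the last proof, this yields $\liminf\lag(A_r)/D(A_r)\ge2$ almost surely when $D(A_r)\to\infty$.

The plan is to plant a drift that holds back each cohort just before it is due to be deleted. Particles that are held back join later cohorts, and may enlarge them by a factor exponential in $D$. We begin by making room for this.

\subsection{Lowering the cutoff}

Take $\pi$ from Lemma \ref{dual}. Let $N=D^{10}$ and $n_*=\lceil C_*D\rceil$, with $C_*$ a large constant, and put
\[f(u)=\begin{cases}\Gamma(u)^2/N&\text{if }|u|\le n_*,\\ \Gamma(u)^2/(8^DN)&\text{if }|u|>n_*.\end{cases}\]
For the rest of this section $w$, $K$ and $b$ refer to this $f$. Fix $x$ in the support of $\pi$.

We claim that $K(x)\ge k$. Suppose not, and let $g=\Gamma^2/N$ and $s=\lceil\eps D/3\rceil$. The recursions for $f$ and $g$ agree up to depth $n_*$. If $|x|>n_*$, let $v$ be the ancestor of $x$ at that depth. For $j\le k$ and large $C_*$, Lemma \ref{basic}(iv) gives
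\[w_{j+s}(v)\ge\Big(\frac{c(n_*-1)}{2D}\Big)^sw_j(v)\ge8^Dw_j(v).\]
So $K^g(x)<k+s$ by Lemma \ref{compare}, and this is trivially true if $|x|\le n_*$. Hence $K^{\Gamma^2}(x)<k+s+\lceil\log_\sigma N\rceil\le D$, contradicting the choice of $\pi$.

Thus $u_0,\dots,u_{k-1}$ are defined. Let $x_1$ be the first vertex after $0$ on $[0,x]$. Since $\Gamma(x_1)^2\le\Delta^2\le N$, we have $|u_0|\ge2$. Call $j<k$ \emph{early} if $|u_j|\le n_*$ and \emph{late} otherwise. Set $v_j=u_j^-$ for early $j$, and $v_j=u_j$ for late $j$.

A particle at $y$ at time $t$ has \emph{level} $(t-|y|)/2$. Levels never decrease along a line of descent. Call a particle \emph{forbidden} if, for some $j<k$, it is at $v_j$ with level at most $j$. If no particle is forbidden, then $H(x)-|x|\ge2k$. Note that the first forbidden particle in any line of descent is at $v_j$ with level exactly $j$, for some $j$.

\subsection{Freezing forbidden particles}

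Freeze forbidden particles, so that they have no children. A \emph{first arrival} at $u$ is a particle at $u$ none of whose proper ancestors was at $u$. For $u\le x$ and $j<k$, let $M(u)z_j(u)$ be the mean number of first arrivals at $u$ with level $j$, frozen ones included. We claim that
\begin{equation}\label{zbound}
z_j(u)\le w_j(u)\quad\text{if }|u|\le n_*,\qquad z_j(u)\le2^{K(u)}w_j(u)\quad\text{if }j\ge K(u).
\end{equation}

Both statements hold at the root. In general $z_j(u)\le\sum_ip_{j-i}(u)z_i(u^-)$, where the sum is over the levels $i\le j$ at which there can be unfrozen particles at $u^-$. These levels satisfy $i\ge K(u^-)$, and they satisfy $i\ge K(u)$ when $|u|\le n_*$. The first statement follows by induction. For the second, each of the $K(u)-K(u^-)$ terms missing from \eqref{rec} obeys
\[p_{j-i}(u)w_i(u^-)\le\sigma^{j-i}w_i(u^-)\le w_j(u^-)\le w_j(u).\]
Since $1+K(u)-K(u^-)\le2^{K(u)-K(u^-)}$, induction applies again.

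Let $j$ be early. We have $w_j(u_j^-)<\Gamma(u_j)^2/N$ and $M(u_j)\ge M(u_j^-)/\Delta^2$. So by \eqref{crude} there is a $y\le v_j$ with $M(y)w_j(y)\le\Delta^2n_*^2/N$. By \eqref{zbound}, the mean number of first arrivals at $y$ with level at most $j$ is at most $D\Delta^2n_*^2/N$. Summing over $j$,
\begin{equation}\label{early}
\P(\text{there is a forbidden particle of an early level})\le CD^{-6}.
\end{equation}

\subsection{Pushing particles back}

Let $j$ be late. Put $y_j=u_{j-1}^-$ if $j\ge1$, and $y_0=x_1$. For $j\ge1$, Lemma \ref{basic} gives
\[\frac{\Gamma(y_j)^2}{8^DN}\le b(y_j)\le w_{j-1}(y_j)\le\frac{w_j(u_j^-)}\sigma<\frac{\Gamma(u_j)^2}{\sigma8^DN}.\]
So $\Gamma(y_j)^2\le\Gamma(u_j)^2/\sigma$. This also holds for $j=0$, as then $\Gamma(u_0)^2>8^DN$. Let $a^{(j)}$ attain $\Gamma(u_j)$. Then
\[\alpha_j:=\sum_{y_j<u\le u_j}a_u^{(j)}\ge\Gamma(u_j)-\Gamma(y_j)\ge c\,\Gamma(u_j).\]
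The function $\phi_j(y)=\alpha_j^{-1}\sum_{y<u\le u_j}a^{(j)}_u$ decreases from $1$ at $y_j$ to $0$ at $u_j$. For each $u\in(y_j,u_j]$ with $\phi_j(u^-)>0$, set
\[\theta_j(u)=1-\phi_j(u)^2/\phi_j(u^-)^2.\]
To \emph{push} at $(j,u)$ is to alter the steps taken by the children of level $j$ particles at $u^-$. We multiply the probability of stepping to $u$ by $1-\theta_j(u)$, and share the difference equally among the other neighbours. This is possible because $u^-\ne0$, and it at most doubles the probability of any step.

Consider first the process with freezing in which we push at every such pair $(j,u)$. Early levels are unaffected, so \eqref{early} still holds. A line of descent that takes a step of increased probability at level $i$ has level greater than $i$ when it is next on $[0,x]$. Pushing therefore multiplies the mean number of level $j$ particles at any site of $[0,x]$ by at most $2^j$. Decomposing at the first visit to $y_j$, and using \eqref{loops} and \eqref{zbound}, the mean number of level $j$ particles at $y_j$ is at most
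\[2^jM(y_j)\sum_{i=K(y_j)}^j\sigma^{j-i}z_i(y_j)\le(j+1)4^jM(y_j)w_j(y_j)\le M(y_j)\frac{\Gamma(u_j)^2}N.\]

No unfrozen particle of level below $j$ lies in $(y_j,u_j]$. So a level $j$ particle at $u\in(y_j,u_j]$ must be the child of a level $j$ particle at $u^-$. This has two consequences. First, as $\phi_j(u_j)=0$, no forbidden particle of level $j$ ever appears. Second, let $Y_j(u)$ be the total number of children of the level $j$ particles at $u^-$. Then
\[\frac{Y_j(u)}{m_{u^-}M(u^-)\phi_j(u^-)^2}\]
is a nonnegative martingale in $u$, with mean at most $\Gamma(u_j)^2/N$. By Doob's inequality, with probability at least $1-DN^{-1/2}$,
\begin{equation}\label{cap}
Y_j(u)\le N^{-1/2}\,\Gamma(u_j)^2\,m_{u^-}M(u^-)\phi_j(u^-)^2
\end{equation}
for all of our pairs $(j,u)$.

Now let $\Q_x$ be the law of the process without freezing, in which we push at $(j,u)$ only if \eqref{cap} holds there. The value of $Y_j(u)$ is known before the children move, so this is well defined. The two processes can be coupled to agree until \eqref{cap} fails or a forbidden particle appears. Hence
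\begin{equation}\label{planted}
\Q_x(\lag(A)\ge2k)\ge1-CD^{-4}.
\end{equation}

\subsection{The push cannot be detected}

The density $\Lambda_x$ of $\Q_x$ is a product over pushed children. For a child leaving a vertex of degree $n$, the factor is $1-\theta$ if it steps to the discouraged neighbour, and $1+\theta/(n-1)$ otherwise. Each factor has conditional mean $1$.

Suppose that a child is pushed under both $\Q_x$ and $\Q_{x'}$, with parameters $\theta$ and $\theta'$. If the discouraged neighbours differ, the product of its two factors has conditional mean $1-\theta\theta'/(n-1)^2\le1$. If they are the same vertex $u$, then $u\le x\wedge x'$, and the mean is
\[1+\frac{\theta\theta'}{n-1}\le\exp\Big(\frac{\theta^2+\theta'^2}n\Big).\]
Whenever we push at $(j,u)$, the bound \eqref{cap} holds. Since $\phi_j(u^-)\theta_j(u)\le2a^{(j)}_u/\alpha_j$, it gives the deterministic estimate
\[\frac{Y_j(u)\theta_j(u)^2}{\deg u^-}\le CN^{-1/2}M(u)\big(a_u^{(j)}\big)^2.\]
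For each $j$, the sum of the right-hand side over $u\le x\wedge x'$ is at most $CN^{-1/2}h(x\wedge x')$. Conditioning one generation at a time, we obtain
\[\E[\Lambda_x\Lambda_{x'}]\le\exp\big(CD^{-4}h(x\wedge x')\big).\]
Lemma \ref{plant} and \eqref{planted} now give \eqref{lowgoal}.\qed

\section{Proof of the upper bound in Theorem \ref{main}}\label{ub}

No degree bound is needed in this section. We first control the number of particles that cross an edge with a given delay.

\begin{lem}\label{second}
Start one particle at $u^-$, and let $Y_l$ be the number of first arrivals at $u$ at time $2l+1$. Then $\E Y_l=G(u^-,u)p_l(u)$ and $\E[Y_l^2]\le C\sigma^l\,\E Y_l$.
\end{lem}

\begin{proof}
The mean is immediate from the definition of $p_l$. Put $\kappa(v)=\deg v/m_v\ge\Delta^{-1/2}$. The matrix $\kappa(v)G(v,y)$ is symmetric, so \eqref{loops} gives
\[G^s(v,y)^2=G^s(v,y)G^s(y,v)\frac{\kappa(y)}{\kappa(v)}\le\sigma^s\frac{\kappa(y)}{\kappa(v)}.\]
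Let $e_s(v)$ be the mean number of first arrivals at $u$ at time $s$, starting from one particle at a vertex $v$ on the same side of $u$ as $u^-$. Then $e_s(v)\le G^{s-1}(v,u^-)/\kappa(u^-)\le C\sigma^{(s-1)/2}$.

Starting from $u^-$, let $q_t(v)$ be the mean number of particles at $v$ at time $t$ whose line of descent has avoided $u$. Splitting pairs at their last common ancestor,
\[\E[Y_l(Y_l-1)]=\sum_{t=0}^{2l}\sum_vq_t(v)\frac{\E[L_v(L_v-1)]}{m_v^2}\,e_{2l+1-t}(v)^2\le C\sum_{t=0}^{2l}\sigma^{l-t/2}\,\E Y_l,\]
because $\sum_vq_t(v)e_{2l+1-t}(v)=\E Y_l$ for each $t$.
\end{proof}

Next we run the process from a large supply of labelled particles. A descendant at $u$, $t$ steps after its initial ancestor, has the label of that ancestor plus $(t-|u|)/2$.

\begin{prop}\label{supply}
Let $k=D(A)$, $\lambda\ge\lambda_0$ and $N=C_2(k+1)^4\lambda$, for a suitable constant $C_2$. For each $j\le k$, place at least $N\sigma^j$ particles with label $j$ at $0$. With probability at least $1-(k+1)^2e^{-c\lambda}$, every vertex of $A$ is visited by a particle with label $k$.
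\end{prop}

\begin{proof}
Let $w,K,b$ correspond to $f=\Gamma_\pi^2$, where $\pi$ attains \eqref{Ddef}; so $K\le k$ on $A$. Let $M(u)W_j(u)$ be the number of first arrivals at $u$ with label $j$. Put
\[\overline W_j(u)=\min\{W_j(u),Nw_j(u)\},\qquad\theta_j=1-\frac{j}{2(k+1)}.\]
Since $w_k>0$ on $A$, it is enough to show that, with the stated probability,
\begin{equation}\label{target}
W_j(u)\ge\theta_{j+1}Nw_j(u)\qquad\text{for all }j\le k,\ u\in A.
\end{equation}

Let $\F_u$ be generated by the process in which particles are frozen on reaching $u$. These $\sigma$-algebras increase along paths from $0$, and given $\F_{u^-}$, the first arrivals at $u^-$ start independent BRWs. Fix $j$ and $u\ne0$ with $K(u)\le j$. For each $i\in\{K(u),\dots,j\}$, take the first arrivals at $u$ with label $j$ that descend from a first arrival at $u^-$ with label $i$. Give each of them the weight $\overline W_i(u^-)/(W_i(u^-)M(u))$, and let $X$ be the total weight. Then $X\le W_j(u)$, and
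\begin{equation}\label{mean}
\E[X\mid\F_{u^-}]=\sum_{i=K(u)}^jp_{j-i}(u)\overline W_i(u^-).
\end{equation}
Conditionally, $X$ is a sum of independent nonnegative terms, one for each first arrival at $u^-$. By Lemmas \ref{second} and \ref{basic}(i), their second moments add up to at most
\[\frac{C_1}{M(u)}\sum_{i=K(u)}^j\sigma^{j-i}p_{j-i}(u)\overline W_i(u^-)\le\frac{C_1N\sigma^{j-K(u)}w_j(u)}{M(u)}\le\frac{C_1Nw_j(u)^2}{M(u)b(u)}.\]
Define
\[\zeta_u=\frac{\sqrt{b(u)}}{\sqrt{C_1N}\,w_j(u)}\big(\E[X\mid\F_{u^-}]-X\big),\]
and $\zeta_u=0$ where $K(u)>j$. Since $e^{-t}\le1-t+t^2/2$ for $t\ge0$, these variables satisfy the hypothesis of Lemma \ref{chain}. With the stated probability, its conclusion holds for all $j\le k$ at once.

On this event we prove \eqref{target} by induction on $j$. There is nothing to prove where $K(u)>j$. Elsewhere consider the deficit
\[\rho(u)=\Big(\theta_j-\frac{W_j(u)}{Nw_j(u)}\Big)_+,\]
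which vanishes at $0$. We have $\overline W_j(u^-)\ge(\theta_j-\rho(u^-))Nw_j(u^-)$, and by induction $\overline W_i(u^-)\ge\theta_jNw_i(u^-)$ for $i<j$. As $w_j(u^-)\le w_j(u)$, the mean \eqref{mean} is at least $(\theta_j-\rho(u^-))Nw_j(u)$. Therefore
\[\rho(u)\le\Big(\rho(u^-)+\sqrt{\frac{C_1}N}\,\frac{\zeta_u}{\sqrt{b(u)}}\Big)_+,\]
and iterating,
\[\rho(u)\le\sqrt{\frac{C_1}N}\,\max_{v\le u}\sum_{v<y\le u}\frac{\zeta_y}{\sqrt{b(y)}}.\]
Split $(v,u]$ into at most $k+1$ segments on which $b$ is constant. Lemma \ref{chain} bounds the sum over each by $\sqrt\lambda$. With $C_2=4C_1$ we get $\rho(u)\le1/(2(k+1))$, which is \eqref{target}.
\end{proof}

It remains to produce the supply. Let $\tau(n)$ be the first time that there are at least $n$ particles at $0$. By \eqref{B}, for a suitable $\ell$, the particles that return to $0$ every $2\ell$ steps form a supercritical Galton--Watson process with finite variance. So there is a deterministic $C_0$ for which the event
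\begin{equation}\label{tau}
\sup_n\big(\tau(n)-C_0\log n\big)<\infty
\end{equation}
has positive probability. Its conditional probability is bounded below whenever $0$ is occupied. By L\'evy's zero--one law, \eqref{tau} holds almost surely on $\Sv$.

Fix $\eps\in(0,1)$ and now choose $\ell$ with $G^{2\ell}(0,0)\ge\sigma^{(1-\eps)\ell}$. With $k$ and $N$ as in Proposition \ref{supply}, let
\[N'=\lceil2N\sigma^{\eps k+\ell}\rceil,\qquad n=(k+1)N'.\]
At time $\tau(n)$, form disjoint groups $0,1,\dots,k$ of $N'$ particles at the root. Run the embedded Galton--Watson process from group $j$ for $\lfloor j/\ell\rfloor$ generations, which takes at most $2j$ steps, and give the resulting particles label $j$. Their mean number is at least $2N\sigma^j$. By Chebyshev's inequality there are at least $N\sigma^j$ of them, except with probability $C_\eps/N'$, where $C_\eps$ depends on $\eps$ and the model but not on $A$ or $\lambda$.

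These particles have independent futures, and a descendant with label $k$ at $u$ is there by time $\tau(n)+|u|+2k$. So Proposition \ref{supply} gives
\begin{equation}\label{upgoal}
\P\big(\tau(n)<\infty,\ \lag(A)>\tau(n)+2k\big)\le(k+1)^2e^{-c\lambda}+\frac{C_\eps}{(k+1)^3\lambda}.
\end{equation}

If $D(A_r)$ is bounded, let $r\to\infty$ and then $\lambda\to\infty$ in \eqref{upgoal}. This shows that $\lag(A_r)$ is bounded almost surely on $\Sv$. Otherwise, for each large value $k$ of the sequence, apply \eqref{upgoal} with $\lambda=k$ to the last $A_r$ having that value. By the Borel--Cantelli lemma and \eqref{tau}, almost surely on $\Sv$,
\[\limsup_{r\to\infty}\frac{\lag(A_r)}{D(A_r)}\le2+\eps C_0\log\sigma.\]
Let $\eps\to0$. Together with Section \ref{lb} and Proposition \ref{gauss}, this proves Theorem \ref{main}.\qed

\section{Proofs of Corollary \ref{brcor} and Theorem \ref{gw}}\label{apps}

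Let $B^\infty(r)$ be the set of vertices of $B(r)$ that lie on infinite rays from $0$. Then
\[r+\lag(B^\infty(r))\le\tcov(r)\le r+\lag(B(r)).\]
By Theorem \ref{main} it therefore suffices to bound $K$ from above on $B(r)$, and from below along one ray. Constants in this section may depend on the model and, in almost sure statements, on the realisation.

\subsection{Polynomial cutoffs}

\begin{lem}\label{rates}
Suppose that $T$ has bounded degree, and let $\alpha>0$ and $k_r=\log\log r/\log(1+1/\alpha)$.
\begin{enumerate}[(i)]
\item If $f(x)\le C|x|^\alpha$ for all $x\ne0$, then $K^f(B(r))\le(1+o(1))k_r$.
\item If a ray $(x_n)$ satisfies $\max_{t\le n}f(x_t)\ge cn^\alpha$ for large $n$, then $K^f(x_r)\ge k_r-O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\omega_j=w_j(u_j^-)$. For (i), fix $x\in B(r)$. By Lemma \ref{basic}, for $j+1<K(x)$,
\[\sigma^j\le\omega_j<C|u_j|^\alpha\qquad\text{and}\qquad\omega_{j+1}\ge w_{j+1}(u_j^-)\ge\frac{c(|u_j|-2)}{j+1}\,\omega_j.\]
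So for any $1<\beta<1+1/\alpha$ we have $\omega_{j+1}\ge\omega_j^\beta$ once $j\ge j_0(\beta)$, uniformly in $x$. Since $\omega_{K(x)-1}\le Cr^\alpha$, part (i) follows.

For (ii), $b\ge f$ is unbounded on the ray, so every $u_j$ is defined there. On $(0,u_j^-]$ we have $f\le b(u_j^-)\le\omega_j$, whence $|u_j|\le C\omega_j^{1/\alpha}$. By Lemma \ref{basic}(iii), the sums $S_j=\sum_{i<j}\log(\sigma|u_i|)$ satisfy $S_{j+1}\le(1+1/\alpha)S_j+C$. Thus $\log|u_j|\le C(1+1/\alpha)^j$.
\end{proof}

By \eqref{A} and a union bound, almost surely $\max_{u\in B(r)}|\gamma_u|=O(\sqrt r)$. Similarly, if $M\ge1$, then $|\eta_x|\le C|x|$ for all $x$.

\begin{proof}[Proof of Corollary \ref{brcor}]
Here $G$ is the adjacency matrix, so $\sigma>1$ and $M\equiv1$. The bound $|\eta_x|\le C|x|$ and Lemma \ref{lplem} give both hypotheses of Lemma \ref{rates} for $f=\eta^2$, with $\alpha=2$.
\end{proof}

\subsection{Galton--Watson trees: the threshold}

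Almost surely $T$ grows exponentially and satisfies \eqref{A} for some $\Delta$. By Lemma \ref{hkb},
\begin{equation}\label{minM}
\min_{|x|=n}M(x)=(m/m_c)^ne^{o(n)}.
\end{equation}
Going straight out and straight back shows that $G^{2n}(0,0)\ge\sum_{|x|=n}M(x)^2/\deg x$. Now $M(x)/\deg x$ equals $M(x)$ if $x$ is a leaf, and equals $M(x')/m$ if $x$ has a child $x'$. So when $m\ge m_c$ every term of the sum is at least $e^{-o(n)}$, and \eqref{B} holds.

\begin{proof}[Proof of Theorem \ref{gw}(i)]
By \eqref{minM}, $\eta^2\le e^{Cr}$ on $B(r)$ for large $r$. So $K(B(r))=O(r)$ by Lemma \ref{basic}(iii), and Theorem \ref{main} gives the upper bound. For the lower bound, choose $x$ with $|x|=r$ and $M(x)\le e^{-cr}$. Counting first arrivals and using \eqref{loops},
\[\P(H(x)\le r+2j)\le M(x)\sigma^j\binom{r+j}j.\]
This is summable in $r$ when $j=\lfloor\eps r\rfloor$ and $\eps$ is small.
\end{proof}

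The function $\beta\mapsto\E[\xi(\xi+1)^\beta]^{1/\beta}$ is lower semicontinuous, tends to infinity as $\beta\downarrow0$, and tends to $d$ as $\beta\to\infty$. If $q\ge1$, it is never less than $d$, so $m_c=d$. If $q<1$, it takes a value below $d$, so its infimum is attained.

\begin{proof}[Proof of Theorem \ref{gw}(ii)]
By Theorem \ref{main} and Lemma \ref{basic}(iii), it is enough to show that $\eta$ is almost surely bounded. We work with the unconditioned tree, and replace $\deg0$ by $\deg0+1$ in $M$, which only rescales $\eta$.

Let $V=\sqrt{(\xi+1)/m}$ and $\chi(p)=\E[\xi V^p]$. By the preceding paragraph, $\chi(p)\le1$ for some $p>0$. The function $\chi$ is strictly convex where finite, since otherwise $\chi\equiv\E\xi>1$. So we may assume that either $\chi(p)<1$ or $\chi(p)=1<\chi(p+\frac12)\le\infty$. Fix $\theta\in(0,1)$, with $\theta\chi(p+\frac12)>1$ in the second case.

For a constant $a\ge1$, define $\psi(y)=1$ for $y\le4$, and
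\[\psi(y)=\min\{1,\ ay^{-p}(1-y^{-1/2})\}\qquad\text{for }y>4.\]
Let $\gamma$ be a standard Gaussian independent of $\xi$. There is a $y_1\ge6$, not depending on $a$, such that for $y\ge y_1$,
\[\E\psi(y-|\gamma|)\le\P(|\gamma|>y^{1/4})+a(y-y^{1/4})^{-p}(1-y^{-1/2})\le ay^{-p}(1-\theta y^{-1/2}).\]
If $a\ge2y_1^p$, it follows that $\E\psi(y-|\gamma|)\le ay^{-p}(1-\theta\max(y,y_1)^{-1/2})$ for all $y>0$. Hence
\[\E\big[\xi\,\psi(y/V-|\gamma|)\big]\le ay^{-p}\Big(\chi(p)-\theta y^{-1/2}\,\E\big[\xi V^p\min(V,y/y_1)^{1/2}\big]\Big).\]
The last expectation increases to $\chi(p+\frac12)$ as $y\to\infty$. In either case the right-hand side is therefore at most $ay^{-p}(1-y^{-1/2})$ for $y\ge y_2$, where $y_2\ge4$ does not depend on $a$. Take $a$ so large that $\psi=1$ on $(-\infty,y_2]$. Then
\begin{equation}\label{super}
\min\big\{1,\ \E[\xi\,\psi(y/V-|\gamma|)]\big\}\le\psi(y)\qquad\text{for all }y>0.
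\end{equation}

Now put $Y_x=\sqrt{M(x)}\big(y-\sum_{0<u\le x}|\gamma_u|/\sqrt{M(u)}\big)$. Then $Y_0=y$ and $Y_x=Y_{x^-}/V_{x^-}-|\gamma_x|$, where $V_{x^-}$ is the value of $V$ at $x^-$. By \eqref{super} and induction on $n$, the probability that $Y_x\le0$ for some $x\in B(n)$ is at most $\psi(y)$. So $\P(\sup|\eta|>y)\le\psi(y)$, which tends to $0$ as $y\to\infty$.
\end{proof}

\subsection{Galton--Watson trees: iterated logarithms}

In the remaining cases $m=d<\infty$, the degrees are bounded, and $M\ge1$. Call a vertex \emph{full} if it has $d-1$ children. The \emph{cluster} of $v$ consists of those $y\ge v$ for which every vertex of $[v,y)$ is full. It is a Galton--Watson tree with mean $q$.

Generation sizes tend to infinity when $T$ is infinite. So any property of positive probability is almost surely enjoyed by the subtree rooted at some $v\ne0$.

\begin{proof}[Proof of Theorem \ref{gw}(iv)]
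Almost surely some $v\ne0$ has an infinite cluster, of branching number $q>1$. On this cluster $M$ is constant, so Lemma \ref{lplem} provides a ray along which $\eta$ grows linearly. Since also $|\eta_x|\le C|x|$ everywhere, Lemma \ref{rates} applies with $\alpha=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gw}(iii)]
We check that Lemma \ref{rates}(i) applies for every $\alpha>1$, and Lemma \ref{rates}(ii) for every $\alpha<1$. Let $J(x)$ be the number of $u<x$ that are not full, so that
\[(d/(d-1))^{J(x)}\le M(x)\le d^{J(x)+1}.\]

Since $q=1$, the mean number of $x$ with $|x|=n$ and $J(x)=i$ in the unconditioned tree is $\binom ni(\E\xi-1)^i$. Choose $C_3$ so that $J(x)>C_3\log r$ forces $M(x)\ge r^4$. By Markov's inequality and the Borel--Cantelli lemma, for large $r$ at most $\exp(C\log^2r)$ vertices of $B(r)$ have $J\le C_3\log r$. At each of them $\eta$ has variance at most $r$, so almost surely $|\eta|\le C\sqrt r\log r$ at all of them. The other vertices on any path in $B(r)$ contribute at most $r\cdot C\sqrt r/r^2$ to $|\eta|$. Thus $\eta_x^2\le C|x|^\alpha$ for every $\alpha>1$.

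For the lower bound we build a ray $(x_n)$ with $J(x_n)=O(\log\log n)$, by an argument in the spirit of \cite{Bra}. An \emph{exit} from $v$ is a child of a non-full vertex in the cluster of $v$. Let $Z_i$ be the size of generation $i$ of this cluster, and let $Y$ be the number of exits whose parents lie in generations $n$ to $2n-1$. Then
\[\E Y=(\E\xi-1)n,\qquad\E[Y^2]\le d^2\,\E\Big[\Big(\sum_{i<2n}Z_i\Big)^2\Big]\le Cn^3,\qquad\P(Y>0)\le\frac Cn,\]
the last by Kolmogorov's estimate. Hence $\E[Y;Y\ge n^{3/2}]\ge cn$ for large $n$, and Cauchy--Schwarz gives $\P(Y\ge n^{3/2})\ge c/n$. Call $v$ \emph{$n$-rich} when $Y\ge n^{3/2}$.

Take $n_1$ large and $n_{i+1}=\lceil n_i^{5/4}\rceil$. Given the cluster of $v$ and the offspring numbers within it, the subtrees at its exits are independent Galton--Watson trees. So if $v$ is $n_i$-rich, one of the exits counted by $Y$ is $n_{i+1}$-rich, except with probability $\exp(-cn_i^{1/4})$. These bounds are summable. With positive probability, and hence almost surely somewhere in $T$, there is an infinite sequence $v_1<v_2<\cdots$ in which $v_{i+1}$ is an exit from $v_i$ and $|v_{i+1}|\ge n_i$. The ray through these vertices has $J(x_n)=O(\log\log n)$.

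On this ray the variance $s_n^2$ of $\eta_{x_n}$ is at least $n(\log n)^{-C}$ for large $n$. For $n=2^i$ we have $\P(|\eta_{x_n}|\le s_n/i^2)\le i^{-2}$. By the Borel--Cantelli lemma, $\max_{t\le n}\eta_{x_t}^2\ge n^\alpha$ for every $\alpha<1$ and all large $n$. Letting $\alpha\to1$ in both parts of Lemma \ref{rates} completes the proof.
\end{proof}

\end{document}
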